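\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thma}{Almansi's Theorem}
\numberwithin{equation}{section}

\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfT}{\mathbf{T}}

\begin{document}

\title[Critical integrability of polyharmonic functions]{A short proof of the critical integrability theorem for polyharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polyharmonic functions, weighted integrability, Almansi expansion, cellular decomposition}
\subjclass[2020]{31B30, 35J40}

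\begin{abstract}
Borichev and Hedenmalm, in the plane, and Liu, Per\"al\"a and Si, in $\bbR^n$ for $p\geq\frac{n-2}{n-1}$, found all $\alpha$ for which a nonzero $N$-harmonic function on the unit ball can be $p$-integrable against $(1-|x|^2)^{\alpha}$. Both proofs go through the cellular decomposition of polyharmonic functions. We give a short proof of the full result, including the critical exponent, in which the function is not decomposed but only divided by a power of $1-|x|^2$. As a supplement, we derive the cellular decomposition from the diagonalization of one operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ball$ be the open unit ball of $\bbR^n$, $n\geq2$, and let $\sphere$ be its boundary. We write $dV$ for Lebesgue measure, $d\sigma$ for normalized surface measure on $\sphere$, and
\[
\rho(x):=1-|x|^2 .
\]
For $N\in\bbN=\{1,2,\ldots\}$, the complex-valued solutions of $\Delta^Nu=0$ are called $N$-harmonic. They are smooth, and those defined on $\ball$ form a space $\PH_N$. We set $\PH_0:=\{0\}$. For $0<p<\infty$ and $\alpha\in\bbR$, put
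\[
L^p_\alpha:=L^p(\ball,\rho^\alpha\,dV),\qquad \PH^p_{N,\alpha}:=\PH_N\cap L^p_\alpha .
\]
These spaces increase with $\alpha$. Uniqueness questions for the Dirichlet problem for $\Delta^N$ led Borichev and Hedenmalm \cite{BH14} to the following problem.

\begin{problem}\label{prob}
Decide, in terms of $N$, $p$ and $\alpha$, whether $\PH^p_{N,\alpha}$ contains a nonzero function.
\end{problem}

The infimum $\beta(N,p)$ of those $\alpha$ for which it does is called the critical integrability type. The answer involves the numbers
\begin{align*}
b_{0,N}(p)&:=-1-(N-1)p,\\
b_{j,N}(p)&:=\max\{-1-(N+j-1)p,\ -n-(N-j-n+1)p\},\qquad 1\leq j\leq N.
\end{align*}
It was found for $n=2$ in \cite[Theorem 3.1]{BH14}, and for all $n$ by Liu, Per\"al\"a and Si \cite[Theorems 1.2, 5.1 and 5.2]{LPS21}. (We follow the numbering of the arXiv versions of both papers.)

\begin{theorem}\label{thm:main}
Let $N\in\bbN$, $\alpha\in\bbR$ and $0<p<\infty$, with $p\geq\frac{n-2}{n-1}$. Then
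\begin{equation}\label{eqn:main}
\PH^p_{N,\alpha}=\{0\}\quad\Longleftrightarrow\quad \alpha\leq\min_{0\leq j\leq N}b_{j,N}(p),
\end{equation}
and the implication from left to right holds for every $p>0$. Thus $\beta(N,p)$ is the minimum in \eqref{eqn:main}. For $n\geq3$ this reads
\begin{equation}\label{eqn:explicit}
\beta(N,p)=\begin{cases}
-1-Np, & \frac{n-2}{n-1}\leq p<\frac{n-1}{n},\\
-n-(N-n)p, & \frac{n-1}{n}\leq p<1,\\
-1-(N-1)p, & p\geq1.
\end{cases}
\end{equation}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. Besides textbook facts about harmonic and subharmonic functions, it uses only the following classical result; see \cite[Propositions 1.2 and 1.3]{ACL83}.

\begin{thma}
If $u_0,\ldots,u_{N-1}$ are harmonic on an open set, then $\sum_{k=0}^{N-1}|x|^{2k}u_k(x)$ is $N$-harmonic there. On a ball centered at the origin, and on $\bbR^n$, every $N$-harmonic function has this form.
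\end{thma}

Equivalently, $\PH_N$ consists of the sums
\begin{equation}\label{eqn:almansi}
v_0+\rho v_1+\cdots+\rho^{N-1}v_{N-1},\qquad v_0,\ldots,v_{N-1}\in\PH_1 .
\end{equation}
Hence the spaces $F_k:=\rho^k\,\PH_{N-k}$ form a chain
\begin{equation}\label{eqn:chain}
\PH_N=F_0\supset F_1\supset\cdots\supset F_N=\{0\}.
\end{equation}

The difficulty in using \eqref{eqn:almansi} is that the sum may lie in $L^p_\alpha$ while its terms do not. For this reason \cite{BH14} and \cite{LPS21} develop a calculus for the operators
\[
\bfL_\theta:=\rho\Delta+4\theta\bfR+2\theta(n-2-2\theta),\qquad \bfR:=x\cdot\nabla .
\]
With it they construct another expansion, the cellular decomposition, prove that it is unique and that its terms stay in $L^p_\alpha$, and then eliminate the terms one at a time. The elimination uses the decomposition, and its uniqueness, a second time.

We show that none of this is needed for Theorem \ref{thm:main}. A nonzero $u\in\PH^p_{N,\alpha}$ lies in $F_k\setminus F_{k+1}$ for some $k$. The quotient $w=u/\rho^k$ belongs to $L^p_{\alpha+kp}$ for trivial reasons, and it has two properties: it is a nonzero polyharmonic function of order $j=N-k$, and its leading coefficient $v_0$ in \eqref{eqn:almansi} is not zero. Each property gives a lower bound for $\alpha$. When $p\leq1$, these are exactly the two entries of the maximum defining $b_{j,N}(p)$.

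The two lower bounds, and the ideas behind their proofs, come from \cite[Propositions 4.11 and 4.12]{BH14} and \cite[Propositions 6.1 and 6.2]{LPS21}, and the extremal functions are also taken from those papers. All of this is proved in full below. What is new, to our knowledge, is the observation that both bounds can be applied to the single function $w$, which finishes the proof at once. We also check the extremal functions without the operators $\bfL_\theta$ and without hypergeometric series.

The chain \eqref{eqn:chain} gives a quick route to the cellular decomposition as well. The next statement combines \cite[Theorems 1.3--1.5]{LPS21}. The planar case is due to \cite{BH14}; for a derivation of the planar expansion by series, see Klintborg \cite{Kli25}.

\begin{theorem}\label{thm:cellular}
Each $u\in\PH_N$ can be written in exactly one way as $u=\sum_{k=0}^{N-1}\rho^kw_k$ with $\bfL_{N-k-1}[w_k]=0$, and then $w_k\in\PH_{N-k}$. If $u\in\PH^p_{N,\alpha}$, where $0<p<\infty$, then every term $\rho^kw_k$ is in $\PH^p_{N,\alpha}$. If moreover $p\geq\frac{n-2}{n-1}$, then $w_k=0$ unless $\alpha>\min\{b_{N-k,N}(p),\,-1-kp\}$.
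\end{theorem}

Section \ref{sec:prelim} contains two standard lemmas with their proofs. Theorem \ref{thm:main} is proved in Sections \ref{sec:part1} and \ref{sec:part2}. Section \ref{sec:cellular}, which is not used for Theorem \ref{thm:main}, proves Theorem \ref{thm:cellular}, and Section \ref{sec:remarks} comments on small $p$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on the fixed parameters, and $X\approx Y$ if also $Y\lesssim X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interior estimates}
For harmonic functions the first lemma goes back to Hardy and Littlewood and to Fefferman and Stein \cite{FS72}. For polyharmonic functions, see Pavlovi\'c \cite[Lemmas 5 and 6]{Pav97}. The passage to $p<1$ is the usual weighted supremum argument.

\begin{lemma}\label{lem:local}
Let $0<p<\infty$ and let $\gamma$ be a multi-index. If $u$ is $N$-harmonic near the closure of the ball $B(x,r)$, then
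\[
|\partial^\gamma u(x)|^p\lesssim r^{-n-|\gamma|p}\int_{B(x,r)}|u|^p\,dV .
\]
\end{lemma}

\begin{proof}
By translation and scaling, we may take $B(x,r)=\ball$. The functions $|y|^{2k}$ are linearly independent, so there is a radial $\phi\in C_c^\infty(\ball)$ with $\int\phi\,dV=1$ and $\int|y|^{2k}\phi\,dV=0$ for $1\leq k<N$. Almansi's theorem and the mean value property give $f(0)=\int f\phi\,dV$ for all $f\in\PH_N$. Taking $f=\partial^\gamma u$ and integrating by parts, we get the case $p=1$. H\"older's inequality then gives the case $p>1$.

Let $p<1$, and put $I:=\int_\ball|u|^p\,dV$ and $K:=\sup_{y\in\ball}(1-|y|)^{n/p}|u(y)|<\infty$. For $y\in\ball$ and $d=(1-|y|)/2$, we have $|u|\leq Kd^{-n/p}$ on $B(y,d)$. So the case $p=1$ yields
\[
|\partial^\gamma u(y)|\lesssim d^{-n-|\gamma|}\,(Kd^{-n/p})^{1-p}\,I=d^{-n/p-|\gamma|}K^{1-p}I .
\]
With $\gamma=0$ this shows that $K\lesssim K^{1-p}I$, so $K\lesssim I^{1/p}$. With $y=0$ it now gives $|\partial^\gamma u(0)|\lesssim I^{1/p}$.
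\end{proof}

\begin{corollary}\label{cor:weighted}
If $0<p<\infty$ and $u\in\PH^p_{N,\alpha}$, then $\rho^{n+\alpha}|u|^p$ is bounded on $\ball$, and $\partial^\gamma u\in L^p_{\alpha+|\gamma|p}$ for every $\gamma$.
\end{corollary}

\begin{proof}
On $B_x:=B(x,\frac12(1-|x|))$ we have $\rho\approx\rho(x)\approx1-|x|$. By Lemma \ref{lem:local},
\[
\rho(x)^{\alpha+|\gamma|p}\,|\partial^\gamma u(x)|^p\lesssim\int_{B_x}|u(y)|^p\rho(y)^{\alpha-n}\,dV(y).
\]
The case $\gamma=0$ gives the first assertion. For the second, integrate in $x$ and use Fubini's theorem: if $y\in B_x$, then $|x-y|<1-|y|$, so for fixed $y$ these $x$ fill a set of volume $\lesssim\rho(y)^n$.
\end{proof}

\subsection{The gradient of a harmonic function}
The second lemma, with its proof, is due to Stein and Weiss \cite[Theorem A]{SW60}.

\begin{lemma}\label{lem:SW}
Let $h$ be real and harmonic on $\ball$, and let $p>0$, $p\geq\frac{n-2}{n-1}$. Then $\int_\sphere|\nabla h(r\zeta)|^p\,d\sigma(\zeta)$ is a nondecreasing function of $r\in(0,1)$.
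\end{lemma}

\begin{proof}
Let $A$ be the Hessian of $h$ and $|A|$ its Hilbert--Schmidt norm. As $A$ has trace zero, each eigenvalue $\lambda$ satisfies $\lambda^2\leq(n-1)(|A|^2-\lambda^2)$. Hence $|A\nabla h|^2\leq\frac{n-1}{n}|A|^2|\nabla h|^2$. Since $2-p\leq\frac{n}{n-1}$, the function $G:=|\nabla h|^2+\varepsilon$, $\varepsilon>0$, satisfies
\[
\Delta G^{p/2}=p\,G^{p/2-2}\big\{G|A|^2-(2-p)|A\nabla h|^2\big\}\geq0 .
\]
So the spherical means of $G^{p/2}$ are nondecreasing. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Part 1}\label{sec:part1}

Let $e_1=(1,0,\ldots,0)$. As in \cite{BH14,LPS21}, put
\[
U_{0,N}:=\rho^{N-1},\qquad U_{j,N}(x):=\frac{\rho(x)^{N+j-1}}{|x-e_1|^{n+2j-2}},\quad 1\leq j\leq N .
\]
The implication from left to right in \eqref{eqn:main}, for all $p>0$, is a consequence of the next lemma. Its proof uses the Kelvin transform, a familiar tool for kernels of this kind; compare \cite[Lemma 6.14]{GGS10} and \cite[Lemma 2.1]{Aba26}.

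\begin{lemma}\label{lem:examples}
If $0<p<\infty$, $0\leq j\leq N$ and $\alpha>b_{j,N}(p)$, then $U_{j,N}\in\PH^p_{N,\alpha}$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\geq1$. The polynomial $f(y):=-(1+2y_1)^{2j-1}$ has degree less than $2j$. It is therefore $j$-harmonic, and $f(y)=\sum_{i<j}|y|^{2i}h_i(y)$ with $h_i$ harmonic on $\bbR^n$. With $z=x-e_1$ we have $\rho(x)=-|z|^2-2z_1$, whence
\[
U_{j,j}(x)=|z|^{2j-n}f\Big(\frac{z}{|z|^2}\Big)=\sum_{i=0}^{j-1}|z|^{2(j-1-i)}\cdot|z|^{2-n}h_i\Big(\frac{z}{|z|^2}\Big).
\]
The Kelvin transforms $|z|^{2-n}h_i(z/|z|^2)$ are harmonic for $z\neq0$. So $U_{j,j}\in\PH_j$ by Almansi's theorem, and $U_{j,N}=\rho^{N-j}U_{j,j}\in\PH_N$ by \eqref{eqn:chain}.

Next, $U_{j,N}^p\,\rho^\alpha=\rho^a|x-e_1|^{-c}$, where $a=\alpha+(N+j-1)p$ and $c=(n+2j-2)p$. The hypothesis $\alpha>b_{j,N}(p)$ says precisely that $a>-1$ and $n+a-c>0$. If $x=r\zeta\in\ball$, with $\zeta\in\sphere$, and $|x-e_1|<\delta$, then $1-r<\delta$ and $|\zeta-e_1|<2\delta$. Hence the integral of $\rho^a|x-e_1|^{-c}$ over $\{x\in\ball:\delta/2\leq|x-e_1|<\delta\}$ is
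\[
\lesssim\delta^{-c}\,\delta^{n-1}\int_0^\delta t^a\,dt\lesssim\delta^{n+a-c}.
\]
The sum over $\delta=2,1,\frac12,\ldots$ converges.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Part 2}\label{sec:part2}

\subsection{Two lower bounds}
Both bounds rest on the divergence of $\int^1 dr/(1-r)$, in the following form: for continuous $g$ and $q>0$,
\begin{equation}\label{eqn:diverge}
\liminf_{r\to1^-}\int_\sphere|g(r\zeta)|^q\,d\sigma(\zeta)>0\quad\Longrightarrow\quad g\notin L^q_{-1}.
\end{equation}

\begin{proposition}\label{prop:A}
Let $j\in\bbN$ and $0<p<\infty$. Suppose that $w\in\PH^p_{j,\alpha}$ and $w\notin\rho\,\PH_{j-1}$. Then $\alpha>-1$ if $p\geq1$, and $\alpha>(n-1)p-n$ if $p<1$.
\end{proposition}

\begin{proof}
Write $w=\sum_{i<j}\rho^iv_i$ as in \eqref{eqn:almansi}. By hypothesis, $v_0(x)\neq0$ for some $x\in\ball$. Poisson's formula for the functions $v_i(r\,\cdot)$ gives
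\[
\int_\sphere\frac{1-|x|^2}{|x-\zeta|^n}\,w(r\zeta)\,d\sigma(\zeta)=\sum_{i=0}^{j-1}(1-r^2)^iv_i(rx)\longrightarrow v_0(x)\qquad(r\to1^-).
\]
The kernel is bounded in $\zeta$, so \eqref{eqn:diverge} and H\"older's inequality show that $w\notin L^q_{-1}$ for all $q\geq1$. This settles the case $p\geq1$.

If $p<1$ and $\alpha\leq(n-1)p-n$, then $w\in L^p_{(n-1)p-n}$, and $\rho^{n-1}|w|$ is bounded by Corollary \ref{cor:weighted}. But then
\[
|w|\,\rho^{-1}=\big(\rho^{n-1}|w|\big)^{1-p}\,|w|^p\rho^{(n-1)p-n}
\]
is integrable, contrary to $w\notin L^1_{-1}$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $j\in\bbN$ and $0<p<\infty$, with $p\geq\frac{n-2}{n-1}$. If $w\in\PH^p_{j,\alpha}$ is not identically zero, then $\alpha>-1-(2j-1)p$.
\end{proposition}

\begin{proof}
Passing to the real or imaginary part, we may assume that $w$ is real. The last nonzero function $h$ among $w,\Delta w,\ldots,\Delta^{j-1}w$ is harmonic. If $\alpha\leq-1-(2j-1)p$, then $h$ and $|\nabla h|$ both lie in $L^p_{-1}$ by Corollary \ref{cor:weighted}, since they involve at most $2j-1$ derivatives of $w$. Lemma \ref{lem:SW} and \eqref{eqn:diverge} force $\nabla h\equiv0$. So $h$ is a nonzero constant in $L^p_{-1}$, which is impossible.
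\end{proof}

\subsection{Completion of the proof}
Let $p\geq\frac{n-2}{n-1}$, and let $u\in\PH^p_{N,\alpha}$ be nonzero. By \eqref{eqn:chain}, $u\in F_k\setminus F_{k+1}$ for some $k\in\{0,\ldots,N-1\}$. With $j:=N-k$ and $w:=u/\rho^k$, this means that
\[
w\in\PH^p_{j,\alpha+kp},\qquad w\notin\rho\,\PH_{j-1}.
\]
If $p\geq1$, Proposition \ref{prop:A} gives
\begin{equation}\label{eqn:large}
\alpha>-1-kp\geq b_{0,N}(p).
\end{equation}
If $p<1$, Propositions \ref{prop:A} and \ref{prop:B} together give
\begin{equation}\label{eqn:small}
\alpha>\max\{-1-(2j-1)p,\ (n-1)p-n\}-(N-j)p=b_{j,N}(p).
\end{equation}
In both cases $\alpha$ exceeds the minimum in \eqref{eqn:main}, and \eqref{eqn:main} is proved.

It remains to evaluate the minimum when $n\geq3$. For $p\geq1$ and $j\geq1$ we have $b_{j,N}(p)\geq-n-(N-n)p\geq b_{0,N}(p)$. For $p<1$ we have
\[
b_{1,N}(p)=\max\{-1-Np,\ -n-(N-n)p\}<b_{0,N}(p),
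\]
while $b_{j,N}(p)\geq-n-(N-n-1)p\geq b_{1,N}(p)$ for $j\geq2$, because $p\geq\frac{n-2}{n-1}\geq\frac{n-1}{n+1}$. The two entries of $b_{1,N}(p)$ cross at $p=\frac{n-1}{n}$, and \eqref{eqn:explicit} follows. \qed

\section{Proof of Theorem \ref{thm:cellular}}\label{sec:cellular}

We use two identities from \cite[Section 2]{LPS21}:
\begin{equation}\label{eqn:identities}
\bfL_\theta[\rho^kw]=\rho^k\bfL_{\theta-k}[w]+4k(k-1-2\theta)\rho^{k-1}w,\qquad
\Delta\bfL_\theta=\bfL_{\theta-1}\Delta .
\end{equation}
To check them, substitute into the definition of $\bfL_\theta$ the formulas $\Delta\bfR=(\bfR+2)\Delta$ and
\begin{align*}
\bfR[\rho^kw]&=\rho^k\bfR w+2k(\rho^k-\rho^{k-1})w,\\
\Delta[\rho^kw]&=\rho^k\Delta w-4k\rho^{k-1}\bfR w-2k(n+2k-2)\rho^{k-1}w+4k(k-1)\rho^{k-2}w .
\end{align*}
The second identity in \eqref{eqn:identities} gives $\Delta^{j-1}\bfL_{j-1}=\bfL_0\Delta^{j-1}=\rho\Delta^j$. So $\bfL_{j-1}$ maps $\PH_j$ into $\PH_{j-1}$, and the solutions of $\bfL_{j-1}[w]=0$, which are smooth by ellipticity, belong to $\PH_j$.

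Put $\bfT:=\rho\,\bfL_{N-1}$ and $\lambda_k:=4k(k+1-2N)$. Then $0=\lambda_0>\lambda_1>\cdots>\lambda_{N-1}$, and the first identity in \eqref{eqn:identities} becomes
\begin{equation}\label{eqn:T}
(\bfT-\lambda_k)[\rho^kw]=\rho^{k+1}\bfL_{N-k-1}[w].
\end{equation}
Thus $\bfT-\lambda_k$ maps $F_k$ into $F_{k+1}$. In particular, $\bfT$ acts on $\PH_N$ and is annihilated there by the polynomial $\prod_{k<N}(t-\lambda_k)$, whose roots are simple. By linear algebra, $\PH_N$ is the direct sum of the spaces $\ker(\bfT-\lambda_k)$, and the corresponding projections are
\[
\mathbf{P}_k=\prod_{i\neq k}\frac{\bfT-\lambda_i}{\lambda_k-\lambda_i}.
\]
By \eqref{eqn:T}, $\ker(\bfT-\lambda_k)$ consists of the functions $\rho^kw$ with $\bfL_{N-k-1}[w]=0$. This proves the first assertion, with $\rho^kw_k=\mathbf{P}_ku$.

In $\bfT$, every derivative of order $m$ comes with a factor $\rho^m$. By Corollary \ref{cor:weighted}, $\bfT$ maps $\PH^p_{N,\alpha}$ into itself, and hence so does $\mathbf{P}_k$. This proves the second assertion.

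Finally, suppose that $w_k\neq0$. The operator $\prod_{i>k}(\bfT-\lambda_i)$ annihilates $F_{k+1}$, but it multiplies $\rho^kw_k$ by a nonzero constant. So $\rho^kw_k\in F_k\setminus F_{k+1}$, and the last assertion follows from \eqref{eqn:large} and \eqref{eqn:small} applied to this function. \qed

\section{Concluding remarks}\label{sec:remarks}

The polynomial relation for $\bfT$ is another form of the factorization $\bfL_0\cdots\bfL_{N-1}=\rho^N\Delta^N$ of \cite{BH14,LPS21}. That the cellular terms are given by continuous idempotents is noted in \cite[Remark 3.5]{BH14}. Section \ref{sec:cellular} identifies these idempotents as the spectral projections of $\bfT$.

In the proof of \eqref{eqn:main}, the condition $p\geq\frac{n-2}{n-1}$ was used only in Proposition \ref{prop:B}, to rule out a nonzero harmonic function $h$ which, by Corollary \ref{cor:weighted}, lies in $L^p_{-1-p}$. So for a given $p<\frac{n-2}{n-1}$, the equivalence \eqref{eqn:main} holds for all $N$ if and only if it holds for $N=1$, that is, if and only if $\PH^p_{1,-1-p}=\{0\}$. As explained in \cite[Section 9]{LPS21}, a result of Aleksandrov \cite{Ale96} shows that this fails for $0<p<\frac{n-2}{n}$. We do not determine $\beta(N,p)$ for $p<\frac{n-2}{n-1}$.

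\end{document}
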